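\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Kop}{\mathcal{K}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\env}{\mathcal{E}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cum}{cum}

\title{\textbf{Score-driven filters against the exact Bayes filter:\\ a characterization and the exact Kullback--Leibler price}}
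\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Score-driven (SD) filters are usually justified by guarantees for a single update, or by comparison with recursions of the same kind. We compare them, over the whole sample, with the exact Bayes filter of a nonlinear, non-Gaussian state-space model. The state is multivariate and moves on the diffusion scale, and the log-density need not be concave. We prove that a smooth updating rule loses only a \emph{bounded} amount of log-likelihood over $n$ observations if and only if it is driven by the score with one particular positive-definite scaling. Every other smooth rule has expected loss of order at least $\sqrt n$. We then compute the limit of the bounded loss. It is an explicit sum of squares that contains Efron's statistical curvature, and it gives a floor that no smooth first-order rule can pass. Finally, widening the forecast density and adding two linear recursions driven by the Hessian remove this floor. The resulting observation-driven model and the state-space model merge in total variation.
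\end{abstract}

\section{Introduction}

Score-driven (SD) models \cite{CKL13,Har13} move a time-varying parameter in the direction of the score of the latest observation. They are observation driven in the sense of Cox \cite{Cox81}, so their likelihood is explicit. Their main rivals are state-space models, in which the parameter has its own noise and the likelihood is a high-dimensional integral. Koopman, Lucas and Scharth \cite{KLS16} found by simulation that SD forecasts are about as accurate as those of a state-space model even when the latter generates the data.

De Punder, Dimitriadis and Lange \cite{PDL24} ask which information-theoretic property singles out SD updates. They show that one small update lowers the expected Kullback--Leibler (EKL) divergence exactly when its mean is aligned with the mean score. That criterion compares an update with not updating. It does not say how far the filter is from the best possible forecast, whether the gap accumulates, or which scaling of the score should be used. This paper answers these questions.

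Suppose that $Y_t$ has density $f(\cdot|\lambda_t)$, where the latent state $\lambda_t\in\R^k$ has increments with mean $b(\lambda_t)/n$ and covariance $I_k/n$. Let $p_t$ be the true density of $Y_t$ given the past observations, which is the forecast of the exact Bayes filter. We judge forecast densities $q=(q_t)$ by their realized and conditional cumulative losses
\begin{equation}\label{eq:loss}
\Lambda_n(q):=\sum_{t=1}^n\log\frac{p_t(Y_t)}{q_t(Y_t)},\qquad \KL_n(q):=\sum_{t=1}^n\KL(p_t\Vert q_t).
\end{equation}
Both have the same expectation, namely the EKL divergence of the predicted density summed over time. With score $s$ and Fisher information $\I$, the central SD filter is
\begin{equation}\label{eq:SD}
\theta_{t+1}=\theta_t+n^{-1/2}\,\I(\theta_t)^{-1/2}s(Y_t,\theta_t)+n^{-1}b(\theta_t).
\end{equation}

Theorem~\ref{thm:char} shows that $\Lambda_n$ stays bounded in probability for the forecasts $f(\cdot|\theta_t)$. No method, however complex, therefore gains more than $O_P(1)$ in total log-likelihood over the SD filter. The theorem also shows that this property \emph{characterizes} the leading term of \eqref{eq:SD} among all smooth updating rules.

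Theorem~\ref{thm:price} gives the limit of the loss. For a scalar state and the filter \eqref{eq:SD}, $\Lambda_n$ is asymptotically $\Nm(D,2D)$ given the limiting state path $X$, where
\begin{equation}\label{eq:Dintro}
D=\int_0^1\I\Big(\frac{\gamma_e^2+\chi^2}{16}+\frac{\gamma_m^2}{8}\Big)(X_\tau)\,\dd\tau .
\end{equation}
Here $\gamma_e$ is Efron's statistical curvature, $\gamma_m$ is the mixture curvature, and $\chi$ is an explicit skewness mismatch between the observation density and the state innovations. No change to the lower-order terms of the recursion reduces $D$. Theorem~\ref{thm:TV} shows what does: widening the forecast density and adding two linear recursions bring the total variation distance to the state-space model to zero.

\begin{table}[t]
\centering\footnotesize
\caption{Guarantees for score-based filters.}\label{tab:over}
\begin{tabular}{llll}
\toprule
Reference & Horizon & Compared with & Conclusion\\
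\midrule
\cite{GLL24,PDL24} & one step & no update & sign of the change\\
\cite{HT26} & one step & Bayes update & expansion of the error\\
\cite{DLOD25} & whole path & pseudo-true path & bounds on squared error\\
\cite{NF94,BLL23,LP26} & whole path & similar recursions & leading term of the error\\
\cite{Gog92,BG25} (scalar location) & whole path & all filters & leading term is optimal\\
This paper & whole path & all filters & exact limit of the excess loss\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Related literature.} Table~\ref{tab:over} summarizes the closest results, and Section~\ref{sec:comp} returns to them. The one-step theory began with \cite{BKL15} and was developed in \cite{GLL24,PDL24}. The form of the winning recursion is not new. Nelson and Foster \cite{NF94} and Beutner, Lin and Lucas \cite{BLL23} show that a suitably scaled true score minimizes the asymptotic error variance within a class of recursions. Goggin \cite{Gog92} and Banerjee and Gurvich \cite{BG25} prove first-order optimality among all filters in scalar location models. First-order optimality corresponds to a loss of $o(\sqrt n)$ in \eqref{eq:loss}. To our knowledge, the boundedness of the loss, its limit and the resulting floor are new.

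Several ideas are borrowed. Expanding the filtering density around a Gaussian goes back to work on diffusions observed in small white noise \cite{KBS84,Pic86}. Gains that respond to the Hessian appear in \cite{Mas75,Lan24}. For independent observations, curvature measures the second-order information loss of maximum likelihood \cite{Efr75,Ama85}, and mixture curvature measures the gain of Bayesian over plug-in prediction \cite{Kom96}. Formula \eqref{eq:Dintro} is a counterpart of those results for filtering.

\textbf{Notation.} For a matrix or tensor $A$ we write $A[u,v]$ or $A[u,v,w]$ for the associated multilinear form, and $A[v^3]:=A[v,v,v]$. The symbol $\partial_x$, for a vector $x$, is the derivative with respect to the parameter in the fixed direction $x$. The Hellinger distance is $h(p,q)=\Vert\sqrt p-\sqrt q\Vert_{L^2}$, total variation is $\TV$, and $\Rightarrow$ is convergence in distribution. Throughout, $\eps:=n^{-1/2}$ and $r:=n^{-1/4}$.

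\section{Updates with bounded cumulative loss}

\subsection{Preliminaries}

Let $f(\cdot|\theta)$, $\theta\in\R^k$, be strictly positive probability densities with respect to a $\sigma$-finite measure $\mu$, so that discrete data are included. Let $s$, $H$ and $T$ be the first three derivatives of $\log f(y|\theta)$ in $\theta$. We write $\E_\theta$ for expectation under $f(\cdot|\theta)$ and $\bar g(\theta):=\E_\theta g(Y,\theta)$. Put
\[
\I:=\E_\theta[ss^\top],\qquad R:=\I^{1/2},\qquad K:=\I^{-1/2},\qquad e:=Ks .
\]
The standardized score $e$ has mean zero and covariance $I_k$ under $\E_\theta$.

We call $g(y,\theta)$ \emph{regular} if it is infinitely differentiable in $\theta$ and
\begin{equation}\label{eq:reg}
\sup_{\lambda\in C}\E_\lambda\Big[\sup_{\theta\in C}\Vert\partial_\theta^jg(Y,\theta)\Vert^p\Big]<\infty
\quad\text{for all compact $C$, all $j\ge0$ and all $p\ge1$}.
\end{equation}

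The data come from the state-space model
\begin{equation}\label{eq:SSM}
Y_t\mid(\lambda_j)_{j\ge1}\sim f(\cdot|\lambda_t)\ \text{independently},\qquad
\lambda_{t+1}=\lambda_t+n^{-1}b(\lambda_t)+n^{-1/2}\eta_t .
\end{equation}
The initial state $\lambda_1\sim\Nm(\theta_1,\eps K(\theta_1))$ is independent of $(\eta_t)$, and $\theta_1$ is fixed. This is the analogue of starting a Kalman filter in its steady state.

\begin{assumption}\label{ass:main}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The score is regular and $\I(\theta)$ is positive definite for all $\theta$.
\item For every compact $C$ and $c>0$, $h(f(\cdot|\theta),f(\cdot|\vartheta))$ is bounded away from zero over $\theta\in C$ and $\Vert\vartheta-\theta\Vert\ge c$.
\item The drift $b$ is smooth and globally Lipschitz. The $\eta_t$ are i.i.d.\ with mean zero, covariance $I_k$ and finite moments of all orders.
\end{enumerate}
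\end{assumption}

No concavity, global Hessian bound or contraction condition is imposed. The moment condition concerns the score and not the observations, so Student's $t$ densities qualify. The innovations need not be Gaussian or have a density. The path $\lambda_{\lceil n\tau\rceil}$ converges to the solution of
\[
\dd X_\tau=b(X_\tau)\,\dd\tau+\dd Z_\tau,\qquad X_0=\theta_1,\quad\tau\in[0,1],
\]
where $Z$ is a standard Brownian motion.

Let $P_n$ be the law of $(Y_1,\dots,Y_n)$ under \eqref{eq:SSM}. A \emph{forecast} is any sequence of densities $q_t$ that depend on $n$ and on $Y_1,\dots,Y_{t-1}$. It defines a law $Q_n^q$ with density $\prod_tq_t(Y_t)$, and $\Lambda_n(q)=\log(\dd P_n/\dd Q_n^q)$.

\begin{definition}[Smooth updating rule]\label{def:rule}
A smooth updating rule is a recursion with $\vartheta_1=\theta_1$ and
\[
\vartheta_{t+1}=\vartheta_t+\big(n^{-1/2}g_0+n^{-3/4}g_1+n^{-1}g_2+n^{-5/4}g_{3,n}\big)(Y_t,\vartheta_t).
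\]
Here $g_0,g_1,g_2$ are regular, $\bar g_2$ grows at most linearly, and $g_{3,n}$ satisfies \eqref{eq:reg} for $j=0$ uniformly in $n$.
\end{definition}

The driver $g_0$ is otherwise arbitrary, and the rule is not assumed to be stable or to track anything. The term $g_1$ covers local perturbations of the driver or the learning rate. The terms $g_2$ and $g_{3,n}$ cover the usual autoregressive prediction step. Some smoothness is unavoidable, because an irregular recursion can store the entire past in the digits of $\vartheta_t$.

\subsection{Main result: Only SD updates have bounded loss}

\begin{theorem}\label{thm:char}
Let Assumption~\ref{ass:main} hold, and let $q_t=f(\cdot|\vartheta_t)$ for a smooth updating rule. The following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For every $\theta$, $g_0(\cdot,\theta)=\I(\theta)^{-1/2}s(\cdot,\theta)$ $\mu$-almost everywhere, and $\bar g_1(\theta)=0$.
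\item $\Lambda_n(q)$ is bounded in $P_n$-probability.
\item $P_n$ and $Q_n^q$ are mutually contiguous.
\end{enumerate}
If (a) fails, there is a $c>0$ such that $\liminf_nP_n(\Lambda_n(q)\ge c\sqrt n)>0$, and $\E\Lambda_n(q)\ge c\sqrt n$ for all large $n$.
\end{theorem}

By (c), no test can consistently tell the SD model from the state-space model, although the latent path itself can be estimated consistently. Since $P_n(\Lambda_n(q)<-x)\le\exp(-x)$ for every forecast, (b) also gives a comparison with all competitors.

\begin{corollary}\label{cor:all}
Under Assumption~\ref{ass:main}, the filter \eqref{eq:SD} satisfies
\[
\lim_{x\to\infty}\limsup_{n\to\infty}\ \sup_q\ P_n\Big(\sum_{t=1}^n\log\frac{q_t(Y_t)}{f(Y_t|\theta_t)}>x\Big)=0,
\]
where the supremum is over all forecasts.
\end{corollary}

\begin{remark}
If $\eta_t$ has a positive-definite covariance $\Sigma$, apply the theorem to $\Sigma^{-1/2}\lambda_t$. The matrix multiplying the score becomes
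$\Sigma^{1/2}(\Sigma^{1/2}\I\Sigma^{1/2})^{-1/2}\Sigma^{1/2}$,
the unique positive-definite solution $A$ of $A\I A=\Sigma$. Symmetry and positive definiteness of the scaled learning rate, which \cite{PDL24} impose, are thus necessary for bounded loss.
\end{remark}

\section{The exact price of a first-order recursion}

\subsection{The limiting loss}

Two functions of the observation determine the limit. Let $S$ be the symmetric tensor with $S[v^3]=\E(\eta_1^\top Rv)^3$. Let $W=W(\theta)$ be the symmetric tensor that solves
\begin{equation}\label{eq:W}
3W[Rv,v,v]=-\bar T[v^3]-S[v^3]\qquad\text{for all }v .
\end{equation}
In an eigenbasis of $R$, one obtains $W$ by dividing each entry of $-\bar T-S$ by the sum of the three corresponding eigenvalues. Define
\begin{gather*}
N:=H+\I+\partial_eR-W[e,\cdot,\cdot],\\
B:=\tr\{K(H+ss^\top)\},\qquad\beta:=\I^{-1}\E_\theta[sB],\qquad B^\perp:=B-s^\top\beta .
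\end{gather*}
Both $N$ and $B^\perp$ are regular and have mean zero under $\E_\theta$. The matrix $N$ is the shock to the posterior precision that a gain depending only on $\theta_t$ fails to register. The scalar $B^\perp$ is the effect of state uncertainty on the forecast density that no shift of the parameter can imitate. It is captured by the \emph{widened density}
\[
f^+(y|\theta):=\int f\big(y\,\big|\,\theta-\tfrac12\eps\beta(\theta)+x\big)\,\Nm\big(\dd x;0,\eps K(\theta)\big).
\]
For a rule satisfying (a), set
\[
\delta_1:=\tfrac1{16}\E_\theta\tr(NKNK),\quad
\delta_2:=\tfrac18\E_\theta(B^\perp)^2,\quad
\delta_3:=\tfrac14\E_\theta[g_1^\top Rg_1],\quad
\delta_4:=\tfrac12\Vert\bar g_2-b\Vert^2,
\]
and $D_j:=\int_0^1\delta_j(X_\tau)\,\dd\tau$. The statement about $\KL_n$ needs a mild tail condition.

\begin{assumption}\label{ass:tail}
For every compact $C$, $\max_{t\le n}\E\sup_{\theta\in C}\big(\log\{f(Y_t|\lambda_t)/f(Y_t|\theta)\}\big)_+^2$ grows at most polynomially in $n$.
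\end{assumption}

\begin{theorem}\label{thm:price}
Let Assumption~\ref{ass:main} hold, and let $q_t=f(\cdot|\vartheta_t)$ for a smooth updating rule that satisfies (a). Then, under $P_n$,
\[
\Lambda_n(q)\Rightarrow\sum_{j=1}^4D_j+\int_0^1(b-\bar g_2)(X_\tau)^\top\dd Z_\tau+\sqrt{2(D_1+D_2+D_3)}\;Z',
\]
where $Z'$ is standard normal and independent of $Z$. If Assumption~\ref{ass:tail} also holds, then $\KL_n(q)\Rightarrow D_1+D_2+D_3+D_4$. For $q_t=f^+(\cdot|\vartheta_t)$, both limits hold with $D_2$ deleted.
\end{theorem}

The terms $D_3$ and $D_4$ are tuning errors, and both vanish for \eqref{eq:SD}. The term $D_2$ is the cost of a plug-in density. The term $D_1$ does not depend on the rule at all. It is the price of summarizing the past by the current parameter value.

\begin{corollary}\label{cor:floor}
Under Assumption~\ref{ass:main}, the filter \eqref{eq:SD} minimizes $D_1+\dots+D_4$, path by path, among all smooth rules with bounded loss. For this filter,
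\[
\TV(P_n,Q_n^q)\to1-2\,\E\,\Phi\big(-\sqrt{D/2}\big),
\]
where $\Phi$ is the standard normal distribution function, $D=D_1+D_2$ for $q_t=f(\cdot|\theta_t)$, and $D=D_1$ for $q_t=f^+(\cdot|\theta_t)$.
\end{corollary}

\subsection{Closing the gap with the Hessian}

Run two linear recursions alongside \eqref{eq:SD}. They start from $V_1=0\in\R^{k\times k}$ and $z_1=0\in\R^k$, and all coefficients are evaluated at $(Y_t,\theta_t)$:
\begin{equation}\label{eq:Vz}
V_{t+1}=V_t-\eps(RV_t+V_tR)-rN,\qquad z_{t+1}=z_t-\eps Rz_t-rV_te .
\end{equation}

\begin{theorem}\label{thm:TV}
Let Assumption~\ref{ass:main} hold and let $q_t^*:=f^+(\cdot\,|\,\theta_t+\eps K(\theta_t)z_t)$. Then $\TV(P_n,Q_n^{q^*})\to0$. In particular, $\Lambda_n(q^*)\to0$ in probability.
\end{theorem}

The log-likelihood of \eqref{eq:SSM}, an integral over $nk$ dimensions, is thus reproduced up to $o_P(1)$ by a single pass through the data with a state of fixed dimension. The law of the innovations enters only through its first three moments.

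\section{Comparison to related guarantees}\label{sec:comp}

\subsection{One-step criteria}

The EKL criterion of \cite{PDL24} is met by every positive-definite scaling of the score, and Theorem~\ref{thm:char} selects one of them. The two results agree on the order of the step. Along \eqref{eq:SD}, the mean score given the state is of order $n^{-1/4}$, so the learning-rate bound in \cite[Theorem~3]{PDL24} is of order $n^{-1/2}$.

Hansen and Tong \cite{HT26} show that one SD update matches one Bayesian update up to an error of second order in the predictive variance. The dominant error over a whole sample has another source. The posterior precision drifts away from its steady state by a relative amount of order $n^{-1/4}$, and the resulting errors in the gain persist for about $\sqrt n$ steps. This is what \eqref{eq:Vz} records.

\subsection{Whole-sample criteria}

In \cite{NF94,BLL23} the tracking error is of order $n^{-1/4}$. The cumulative loss against an oracle who knows $\lambda_t$ is then of order $\sqrt n$, and those papers optimize its leading term. Theorem~\ref{thm:price} identifies the part of the loss that any forecaster could avoid, which is smaller by a factor of order $\sqrt n$.

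Wang \cite{Wan02} and Brown, Wang and Zhao \cite{BWZ03} ask whether GARCH models and their diffusion limits are equivalent as statistical experiments, and find that they can fail to be. We measure the distance between the two laws of the observations. For Gaussian volatility, Theorem~\ref{thm:char} shows that a recursion driven by $\log Y_t^2$ has loss of order at least $\sqrt n$, whereas the SD recursion is contiguous to the stochastic volatility model.

\subsection{Scope}

The SD model misspecifies the dynamics of \eqref{eq:SSM}. Unlike \cite{PDL24,DLOD25}, however, we take the observation density to be correct, and our results are asymptotic. The limits in Theorem~\ref{thm:price} are limits in distribution. We do not claim that $\E\Lambda_n$ converges, because explicit filters can diverge on rare events \cite{DLOD25,LP26}.

\section{Examples}

Assumption~\ref{ass:main}(i)--(ii) holds for the eleven densities in \cite[Table~2]{PDL24} and for the Gaussian location-scale model. In each case the derivatives of the log-density are, locally in $\theta$, bounded or dominated by a polynomial in a variable with all moments. Each family is also identified, and it degenerates as $\Vert\theta\Vert\to\infty$.

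For $k=1$, let $g^\perp$ be the residual of $g$ after regression on $1$ and $s$ under $\E_\theta$. Define
\[
\gamma_e^2:=\frac{\E_\theta(H^\perp)^2}{\I^2},\qquad
\gamma_m^2:=\frac{\E_\theta\{(H+s^2)^\perp\}^2}{\I^2},\qquad
\chi:=\frac{\E_\theta[Hs]+\frac16\E_\theta[s^3]}{\I^{3/2}}+\frac13\operatorname{skew}(\eta_1).
\]
If $\eta_t$ has variance $\sigma_\eta^2$, Appendix~\ref{app:ex} gives
\begin{equation}\label{eq:scalar}
\delta_1=\sigma_\eta^2\,\I\,\frac{\gamma_e^2+\chi^2}{16},\qquad\delta_2=\sigma_\eta^2\,\I\,\frac{\gamma_m^2}{8}.
\end{equation}
A smooth first-order rule can therefore be lossless only if Efron's curvature vanishes, that is, only in an exponential family.

\begin{table}[h]
\centering\small
\caption{The constants for symmetric state innovations.}\label{tab:ex}
\begin{tabular}{lcccccc}
\toprule
Model & $\I$ & $\gamma_e^2$ & $\chi^2$ & $\gamma_m^2$ & $\delta_1/\sigma_\eta^2$ & $\delta_2/\sigma_\eta^2$\\
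\midrule
Gaussian level & $1$ & $0$ & $0$ & $2$ & $0$ & $1/4$\\
Cauchy level & $1/2$ & $5/2$ & $0$ & $4$ & $5/64$ & $1/4$\\
Poisson, mean $m=\exp\theta$ & $m$ & $0$ & $1/(36m)$ & $2$ & $1/576$ & $m/4$\\
Gamma, shape $\alpha$, scale $\exp\theta$ & $\alpha$ & $0$ & $4/(9\alpha)$ & $2+2/\alpha$ & $1/36$ & $(\alpha+1)/4$\\
Gaussian, variance $\exp\theta$ & $1/2$ & $0$ & $8/9$ & $6$ & $1/36$ & $3/8$\\
\bottomrule
\end{tabular}
\end{table}

As an illustration of Table~\ref{tab:ex}, take $1000$ returns whose log-variance has shocks with standard deviation $0.1$, so that $\sigma_\eta^2=10$. The limit formulas give $D_1\approx0.28$ and $D_2=3.75$ for the entire sample. Most of the loss comes from the thin tails of the plug-in density, and little from the recursion.

The formula for $\chi$ can be checked against a model with a known filter. In Shephard's local scale model \cite{She94}, the exact filter for Gaussian volatility is a first-order recursion. Its log-variance shocks are asymptotically gamma distributed with shape $1/2$, so their skewness is $2\sqrt2$. This is exactly the value at which $\chi=-2\sqrt2/3+\operatorname{skew}(\eta_1)/3$ vanishes.

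\section{Conclusion}

When the latent state moves on the diffusion scale, an SD filter with the right scaling stays within a bounded total log-likelihood of the exact Bayes filter, and no other smooth rule does. The remaining loss has an explicit limit, determined by the curvature of the model and the skewness of the state innovations. It cannot be lowered by tuning a first-order recursion, and it disappears once the forecast also uses the Hessian. These results give a theoretical explanation of the simulation findings in \cite{KLS16}.

\appendix
\section{Proofs of the main results}

Section~\ref{app:stab} shows that the recursions stay under control. Section~\ref{app:lik} approximates the likelihood of \eqref{eq:SSM}, and Section~\ref{app:lr} finds the limits of likelihood ratios under the SD model. Section~\ref{app:proofs} combines them.

\subsection{Conventions and stability}\label{app:stab}

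Sums and products of regular functions are regular. If $g$ is regular, the fundamental theorem of calculus and Fubini's theorem show that $\E_\lambda g(Y,\theta)$ is smooth in $(\lambda,\theta)$ and may be differentiated under the integral. In particular, $R$, $K$, $W$ and $\beta$ are smooth, and the Bartlett identities hold.

From now on $\theta_t$ is the filter \eqref{eq:SD} and $f_t:=f(\cdot|\theta_t)$. Functions without arguments are evaluated at $(Y_t,\theta_t)$. We use two laws: $P$ is the model \eqref{eq:SSM}, and $Q$ is the SD model, under which $Y_t$ has conditional density $f_t$. Under $Q$ we set $\lambda_t:=\theta_t$. Let $\G_t$ be generated by $Y_1,\dots,Y_t$ and $\lambda_1,\dots,\lambda_{t+1}$. Write $\E_t:=\E[\cdot|\G_{t-1}]$ and $u_t:=(\lambda_t-\theta_t)/r$.

Fix a closed ball $C$ around $\theta_1$, on which constants may depend. Let $\sigma$ be the first $t$ with $\theta_t\notin C$ or $\Vert u_t\Vert>r^{-1/2}$, capped at $n+2$. When a smooth function is Taylor expanded at $\theta_{t+1}$, we cut it off outside a neighbourhood of $C$. This changes nothing before $\sigma$. For $t<\sigma$ and regular $g$,
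\begin{equation}\label{eq:bias}
\E_tg=\bar g+O(r\Vert u_t\Vert),\qquad\E_te=rRu_t+O(r^2\Vert u_t\Vert^2).
\end{equation}

An event is \emph{overwhelming} if its complement has probability $O(n^{-A})$ for every $A$. Adapting a notation from \cite{EKY13}, we write $\xi_t\prec a$, or $\xi_t=O_\prec(a)$, if for all $p\ge1$ and $\kappa>0$ the event
\[
\big\{(\E_t\Vert\xi_t\Vert^p)^{1/p}\le n^\kappa a\ \text{ for all }t<\sigma\big\}
\]
is overwhelming. This relation respects sums and products. By Markov's inequality and a union bound, it implies that $\max_{t<\sigma}\Vert\xi_t\Vert\le n^\kappa a$ is overwhelming for every $\kappa>0$. Regular functions and their local envelopes are $\prec1$.

\begin{lemma}\label{lem:lin}
Let $x_{t+1}=(I-\eps A_t)x_t+r\xi_t+\eps\zeta_t$, where $x_t$ and $A_t$ are $\G_{t-1}$-measurable. Suppose that $A_t$ is symmetric with eigenvalues in a fixed interval $[c,1/c]$ for $t<\sigma$, that $x_1,\xi_t,\zeta_t\prec1$, and that $\E_t\xi_t\prec r$. Then $\max_{t\le\sigma}\Vert x_t\Vert\le n^\kappa$ is overwhelming for every $\kappa>0$.
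\end{lemma}

\begin{proof}
Moving $\E_t\xi_t/r$ into $\zeta_t$, we may assume $\E_t\xi_t=0$. Fix an integer $p$, and discard the event $\Vert x_1\Vert>n^{\kappa/2}$. Let $\sigma'\le\sigma$ also stop when the conditional $L^{2p}$ norm of $\xi_t$ or $\zeta_t$ exceeds $n^{\kappa/2}$. The event $\sigma'=\sigma$ is overwhelming. For $y_t=n^{-\kappa/2}x_t$, $t<\sigma'$ and large $n$, a second-order expansion of $\Vert\cdot\Vert^{2p}$ and Young's inequality give
\[
\E_t\Vert y_{t+1}\Vert^{2p}\le(1-c\eps)\Vert y_t\Vert^{2p}+c_p\eps .
\]
Hence $\E[\Vert y_t\Vert^{2p};t\le\sigma']$ is bounded uniformly in $t$ and $n$. The probability that $\Vert y_t\Vert>n^{\kappa/2}$ for some $t\le\sigma'$ is therefore $O(n^{1-p\kappa})$, and $p$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:stab}
Under both $P$ and $Q$, we have $u_t,V_t,z_t\prec1$, and the upper limit of the probability of $\{\sigma\le n+1\}$ tends to zero as $C\uparrow\R^k$.

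If a smooth rule satisfies (a), then $d_t:=(\vartheta_t-\theta_t)/\eps\prec1$ under $Q$. Moreover, $\omega_t:=Rd_t-(\bar g_2-b)$ satisfies
\begin{equation}\label{eq:omega}
\omega_{t+1}=\omega_t-\eps R\omega_t+rRg_1+\eps\xi'_t+O_\prec(r^3),\qquad\xi'_t\prec1,\quad\E_t\xi'_t=0 .
\end{equation}
\end{lemma}

\begin{proof}
Under $P$, \eqref{eq:bias} and $\Vert u_t\Vert\le r^{-1/2}$ give
\[
u_{t+1}=u_t+r(\eta_t-e)+r^3\{b(\lambda_t)-b(\theta_t)\}=(I-\eps R)u_t+r(\eta_t-e+\E_te)+O(\eps).
\]
Lemma~\ref{lem:lin} bounds $u_t$ up to and including time $\sigma$. So, apart from a negligible event, $\sigma\le n+1$ forces $\lambda_\sigma$ to lie within distance one of the complement of $C$. Now $\max_{t\le n+1}\Vert\lambda_t\Vert$ is tight, by Doob's and Gronwall's inequalities. The same holds under $Q$, where $u_t=0$, $\E_te=0$ and $\E_t\Vert e\Vert^2=k$. Since $\bar N=0$ and $\bar e=0$, \eqref{eq:bias} and Lemma~\ref{lem:lin} apply first to $V_t$ and then to $z_t$.

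For $d_t$, stop also when $\Vert d_t\Vert>r^{-1/2}$. Before that time,
\[
d_{t+1}=d_t+\eps(\partial_\theta e)d_t+rg_1+\eps(g_2-b)+(1+\Vert d_t\Vert)\,O_\prec(r^3),
\]
and $\E_\theta[\partial_\theta e]=-K\I=-R$. Lemma~\ref{lem:lin} applies with $\xi_t=g_1+r(\partial_\theta e+R)d_t$. It also shows that, with overwhelming probability, the extra stopping does not occur. Expanding $R$ and $\bar g_2-b$ at $\theta_{t+1}=\theta_t+\eps e+\eps^2b$ gives \eqref{eq:omega} with
\[
\xi'_t=R(\partial_\theta e+R)d_t+R(g_2-\bar g_2)+(\partial_eR)d_t-\partial_e(\bar g_2-b).\qedhere
\]
\end{proof}

\subsection{The likelihood of the state-space model}\label{app:lik}

We build an approximate density of $u_t$ given the past, whose logarithm is propagated with error about $r^5$ at each step. Since $nr^5=r$, these errors can simply be added. No stability theory for the exact filter is needed.

Polynomials in $v\in\R^k$ are taken modulo constants, and $\nabla$ and $\Delta$ act on $v$. For a symmetric 3-tensor $A$, let $A[v,K]:=\sum_{i,j,l}A_{ijl}v_iK_{jl}$ and $A^\sharp(v):=A[v^3]-3A[v,K]$. Define
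\[
\bar\pi(v):=-\tfrac12R\beta\cdot v-\tfrac16W^\sharp(v),\qquad
\tilde\pi_t(v):=z_t\cdot v-\tfrac12V_t[v,v],\qquad\pi_t:=\bar\pi+\tilde\pi_t ,
\]
where $\bar\pi$ is evaluated at $\theta_t$. Put
\begin{equation}\label{eq:a}
a_t(v):=-\tfrac12R[v,v]+r\pi_t(v)+r^2\rho_t(v).
\end{equation}
Here $\rho_t$ is a polynomial of degree at most four, with $\rho_1=0$. It is determined by the past observations through \eqref{eq:rho} below.

Let $M:=n^\kappa$. Let $w_t$ be the probability density proportional to $\exp(a_t(u))\one\{\Vert u\Vert\le M\}$, and set
\[
\bar q_t(y):=\int f(y|\theta_t+ru)\,w_t(u)\,\dd u .
\]
This is a forecast, and it does not depend on $C$. We write $O^*(r^j)$ for a quantity bounded by a constant times $r^jM^c$, where the exponent $c$ depends on neither $C$ nor $\kappa$. We fix $\kappa>0$ so small that all terms $O^*(r)$ below tend to zero.

Let $\env(y)$ be the supremum of the norms of the first five derivatives of $\log f(y|\cdot)$ over the unit neighbourhood of $C$. Call the data \emph{good} if $\env(Y_t)\le M$ for $t\le n$ and if, for $t\le n+1$, $\theta_t\in C$ and all coefficients of $\pi_t$ and $\rho_t$ are bounded by $M$.

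\begin{proposition}\label{prop:lik}
The $\rho_t$ can be chosen so that $\rho_t\prec1$ under $P$ and $Q$, and $\TV(P_n,Q_n^{\bar q})\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: one step of the filter.} Given $Y_t$ and $\eta_t=\eta$, the values $u=u_t$ and $v=u_{t+1}$ are related by
\begin{equation}\label{eq:uv}
u=v+r(e-\eta)-r^3\{b(\theta_t+ru)-b(\theta_t)\}.
\end{equation}
For large $n$ this has a unique solution $u=u(v,\eta)$, because $b$ is Lipschitz. The operator
\[
(\Kop_tw)(v):=\E_\eta\left[\one\{\Vert\eta\Vert\le M\}\,\frac{w(u)\,f(Y_t|\theta_t+ru)}{\det\{I+r^4(\partial_\theta b)(\theta_t+ru)\}}\right]
\]
maps a density of $u_t$ to the joint density of $(u_{t+1},Y_t)$ on the event $\Vert\eta_t\Vert\le M$. For $w\ge0$,
\begin{equation}\label{eq:mass}
\int\Kop_tw\le\int w(u)f(Y_t|\theta_t+ru)\,\dd u .
\end{equation}

Let the data be good and $\Vert v\Vert,\Vert\eta\Vert\le M$. Write $x:=e-\eta$, so that $u=v+rx-r^4(\partial_\theta b)v+O^*(r^5)$. Drop the index $t$ from $\pi$ and $\rho$, and take $w=\exp a_t$. Using $Re=s$, Taylor's theorem shows that the logarithm of the fraction in $\Kop_tw$ is
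\[
\text{const}-\tfrac12R[v,v]+rF_1+r^2F_2+r^3F_3+r^4F_4+O^*(r^5).
\]
The constant does not depend on $(v,\eta)$, and
\begin{align*}
F_1&=\pi+Rv\cdot\eta, &
F_2&=\rho+\nabla\pi\cdot x+\tfrac12H[v,v]-\tfrac12R[\eta,\eta],\\
F_3&=\tfrac12\nabla^2\pi[x,x]+(\nabla\rho+Hv)\cdot x+\tfrac16T[v^3], &
F_4&=\tfrac12\nabla^2\rho[x,x]+\tilde F_4 .
\end{align*}
Here $\tilde F_4$ is a polynomial in $(v,\eta)$, of degree at most four in $v$, that does not involve $\rho$.

Each $r^jF_j$ is $O^*(r)$. We may therefore expand the exponential, take the expectation over $\eta$, and expand the logarithm. Removing the indicator from the polynomial moments costs $O^*(r^5)$, because $\eta$ has all moments. The result is the cumulant expansion
\begin{equation}\label{eq:cum}
\log(\Kop_t\exp a_t)(v)=\text{const}-\tfrac12R[v,v]+\sum_{j=1}^4r^jG_j(v)+O^*(r^5).
\end{equation}
Modulo constants, its coefficients are
\begin{align*}
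G_1&=\E_\eta F_1=\pi,\\
G_2&=\E_\eta F_2+\tfrac12\cum(F_1,F_1)=\rho+e\cdot\nabla\pi+\tfrac12(H+\I)[v,v],\\
G_3&=\E_\eta F_3+\cum(F_1,F_2)+\tfrac16\cum(F_1,F_1,F_1)\\
&=e\cdot\nabla\rho+\tfrac12\Delta\pi+\tfrac12\nabla^2\pi[e,e]-Rv\cdot\nabla\pi+H[e,v]+\tfrac16T[v^3]+\tfrac16S^\sharp,\\
G_4&=\tfrac12\Delta\rho+\tfrac12\nabla^2\rho[e,e]-Rv\cdot\nabla\rho+J_t .
\end{align*}
For $G_3$ we used $\E_\eta[(Rv\cdot\eta)R[\eta,\eta]]=S[v,K]$. In $G_4$, $\rho$ enters only through $\E_\eta F_4$ and $\cum(F_1,F_3)$. The remaining part $J_t$ has degree at most four. Its coefficients are polynomials in $z_t$, $V_t$ and regular functions of $(Y_t,\theta_t)$, so $J_t\prec1$.

\emph{Step 2: the choice of $\rho_t$.} Define
\begin{align}
\rho_{t+1}&:=\rho_t+r(e\cdot\nabla\rho_t+\xi_t)+\eps\big(\tfrac12\Delta\rho_t+\tfrac12\nabla^2\rho_t[e,e]-Rv\cdot\nabla\rho_t+\zeta_t\big),\label{eq:rho}\\
\xi_t&:=\tfrac12\Delta\bar\pi+\tfrac12\nabla^2\bar\pi[e,e]-Rv\cdot\nabla\bar\pi+H[e,v]+\tfrac16T[v^3]+\tfrac16S^\sharp-\partial_e\bar\pi,\notag\\
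\zeta_t&:=J_t+\tfrac12\big(\partial_bR+\tfrac12\partial_e^2R\big)[v,v].\notag
\end{align}
On good data, \eqref{eq:SD} and \eqref{eq:Vz} give
\begin{align*}
R(\theta_{t+1})&=R+r^2\partial_eR+r^4\big(\partial_bR+\tfrac12\partial_e^2R\big)+O^*(r^5),\\
\pi_{t+1}&=\pi_t+r\big(\tfrac12N[v,v]-V_te\cdot v\big)+r^2\big(\partial_e\bar\pi-Rv\cdot\nabla\tilde\pi_t\big)+O^*(r^4).
\end{align*}
Insert these expansions and \eqref{eq:rho} into $a_{t+1}$, and compare with \eqref{eq:cum}. Modulo constants, $e\cdot\nabla\pi_t=-V_te\cdot v-\frac12W[e,v,v]$, so the terms of order $r^2$ agree by the definition of $N$. The terms of orders $r^3$ and $r^4$ agree by the definitions of $\xi_t$ and $\zeta_t$, since $\nabla^2\tilde\pi_t$ is constant. Hence
\begin{equation}\label{eq:step}
\log(\Kop_t\exp a_t)(v)=\text{const}+a_{t+1}(v)+O^*(r^5),\qquad\Vert v\Vert\le M .
\end{equation}

\emph{Step 3: $\rho_t\prec1$.} The coefficients of $\xi_t$ are regular functions of $(Y_t,\theta_t)$. We claim that they have mean zero under $\E_\theta$. Let $\mathcal L:=\Delta-Rv\cdot\nabla$. Direct differentiation gives $\mathcal LW^\sharp=-\tilde W^\sharp$, where $\tilde W$ is the symmetric tensor with $\tilde W[v^3]=3W[Rv,v,v]$. By \eqref{eq:W},
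\[
\mathcal L\bar\pi=\tfrac12\I\beta\cdot v-\tfrac16(\bar T+S)^\sharp .
\]
The third Bartlett identity, contracted with $v$ and $K$, reads
\[
\bar T[v,K]+2\E_\theta H[e,v]+\I\beta\cdot v=0 .
\]
Since $\E_\theta e=0$ and $\E_\theta ee^\top=I_k$, these two identities give
\[
\E_\theta\xi_t=\mathcal L\bar\pi+\E_\theta H[e,v]+\tfrac16\bar T[v^3]+\tfrac16S^\sharp=0 .
\]

Identify homogeneous polynomials of degree $j\ge1$ with symmetric $j$-tensors. On this space $Rv\cdot\nabla$ is symmetric, and its eigenvalues are sums of $j$ eigenvalues of $R$. The other occurrences of $\rho_t$ in the increment in \eqref{eq:rho} lower the degree. We can therefore apply Lemma~\ref{lem:lin} to the parts of degree $4,3,2,1$ in turn. At each stage, \eqref{eq:bias} shows that the term multiplying $r$ has conditional mean $\prec r$. Thus $\rho_t\prec1$.

\emph{Step 4: adding the errors.} Let the data be good. By \eqref{eq:step}, there is a number $c_t>0$ such that
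\[
\Kop_tw_t\le c_t\,w_{t+1}\exp O^*(r^5)\qquad\text{on }\Vert v\Vert\le M .
\]
On $\Vert v\Vert\le M/2$ the reverse inequality holds too, because there \eqref{eq:uv} gives $\Vert u\Vert\le M$ and the cutoff in $w_t$ is inactive. On its support, $w_{t+1}$ is a Gaussian density times $\exp O^*(r)$, so it gives mass $1-O(r^5)$ to $\Vert v\Vert\le M/2$. Integrating over this ball and using \eqref{eq:mass} yields $c_t\le\bar q_t(Y_t)\exp O^*(r^5)$.

Let $\mathcal T$ be the event that $\Vert u_t\Vert\le M$ for $t\le n+1$ and $\Vert\eta_t\Vert\le M$ for $t\le n$. The density of $u_1$ is at most $w_1\exp O^*(r)$ on $\Vert u\Vert\le M$. Apply $\Kop_1,\dots,\Kop_n$ in turn, restricting to this ball after each step. On good data, the density of the measure $P(Y_{1:n}\in\cdot\,,\mathcal T)$ is then at most
\[
\exp\{O^*(r)+nO^*(r^5)\}\prod_{t=1}^n\bar q_t(Y_t)=(1+o(1))\prod_{t=1}^n\bar q_t(Y_t).
\]
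So, uniformly over measurable sets $A$,
\[
P_n(A)\le Q_n^{\bar q}(A)+o(1)+P(\text{data not good})+P(\mathcal T^c).
\]
By Lemma~\ref{lem:stab} and Step 3, the last two terms sum to at most $2P(\sigma\le n+1)+o(1)$. Let $n\to\infty$ and then $C\uparrow\R^k$.
\end{proof}

\subsection{Likelihood ratios under the SD model}\label{app:lr}

In this section all statements are under $Q$, whose restriction to $n$ observations is $Q_n$. The smooth rule satisfies (a). By Lemma~\ref{lem:stab}, it suffices to prove convergence in probability on $\{\sigma>n+1\}$ for each $C$.

Write $A_t\simeq A_t'$ if $\max_{m\le n}\Vert n^{-1}\sum_{t\le m}(A_t-A_t')\Vert\to0$ in probability.

\begin{lemma}\label{lem:avg}
Every linear function of $(V_t,z_t,\omega_t)$ with coefficients smooth in $\theta_t$ is $\simeq0$. Moreover,
\[
\Vert z_t\Vert^2\simeq2\delta_1(\theta_t),\qquad\Vert\omega_t\Vert^2\simeq2\delta_3(\theta_t),\qquad z_t\cdot\omega_t\simeq0 .
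\]
\end{lemma}

\begin{proof}
We use perturbed test functions, as in \cite{Kus84}. Let $\Psi(\theta,V,z,\omega)$ be a polynomial in $(V,z,\omega)$ with smooth coefficients, and let $\Psi_t$ be its value at time $t$. By \eqref{eq:Vz} and \eqref{eq:omega}, $\Psi_{t+1}-\Psi_t\prec r$ and
\[
\E_t[\Psi_{t+1}-\Psi_t]=\eps(\mathcal A\Psi)_t+O_\prec(r^3).
\]
Here $\mathcal A$ is the generator, at fixed $\theta$, with drift $-(RV+VR,\,Rz,\,R\omega)$ and with the covariance of $(-N,\,-Ve,\,Rg_1)$ under $\E_\theta$. The motion of $\theta_t$ contributes only to the remainder, because $\E_te=0$.

Sum over $t\le m$ and divide by $n\eps$. Up to factors $n^\kappa$ with $\kappa$ arbitrarily small, the boundary terms are of order $\eps$, and the martingale and the remainder are of order $r$. Hence $\mathcal A\Psi\simeq0$.

The drift is an invertible linear map, so every linear function has the form $\mathcal A\Psi$. The other claims follow from
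\begin{align*}
\mathcal A\tr(VKVK)&=-4\tr(VKV)+16\delta_1, &
\mathcal A\,z^\top Kz&=-2\Vert z\Vert^2+\tr(VKV),\\
\mathcal A\,\omega^\top K\omega&=-2\Vert\omega\Vert^2+4\delta_3, &
\mathcal A\,z^\top K\omega&=-2z\cdot\omega-\E_\theta[g_1^\top Ve],
\end{align*}
where the very last term is linear in $V$.
\end{proof}

Say that a forecast $q$ has \emph{tangent} $\psi_t(y)$ if
\[
\sum_{t\le n}\big\Vert\sqrt{q_t}-\sqrt{f_t}\,(1+\tfrac12\eps\psi_t)\big\Vert_{L^2(\mu)}^2\to0\quad\text{in probability}.
\]

\begin{lemma}\label{lem:tan}
Both $\bar q$ and $q^*$ have tangent $\psi_t^*:=e\cdot z_t+\frac12B^\perp$. The forecast $f(\cdot|\vartheta_t)$ has tangent $e\cdot(\omega_t+\bar g_2-b)$, and $f^+(\cdot|\vartheta_t)$ has that tangent plus $\frac12B^\perp$. In each of the four cases,
\begin{equation}\label{eq:LAN}
\log\frac{\dd Q_n^q}{\dd Q_n}=\eps\sum_{t\le n}\psi_t(Y_t)-\frac{\eps^2}2\sum_{t\le n}\E_t\psi_t^2+o_Q(1).
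\end{equation}
\end{lemma}

\begin{proof}
We may assume that the data are good and that $\Vert d_t\Vert\le M$. Each forecast is a mixture of the densities $f(\cdot|\theta_t+x)$. The mixing law puts mass $O(n^{-A})$ outside $\Vert x\Vert\le rM$, for every $A$. Inside this ball its first two moments are $\eps m+O^*(r^3)$ and $\eps\Gamma+O^*(r^3)$, where $(m,\Gamma)$ equals
\begin{itemize}[itemsep=0pt]
\item $(d_t,0)$ for $f(\cdot|\vartheta_t)$;
\item $(d_t-\beta/2,K)$ for $f^+(\cdot|\vartheta_t)$;
\item $(Kz_t-\beta/2,K)$ for $q^*$ and for $\bar q$.
\end{itemize}
For $\bar q$ this follows from \eqref{eq:a} and Gaussian integration by parts. Indeed, if $u\sim\Nm(0,K)$, then $\E\nabla W^\sharp(u)=0$, and so $\E[u\,\pi_t(u)]=K\,\E\nabla\pi_t(u)=Kz_t-\beta/2$.

For $\env(y)\le M$ and $\Vert x\Vert\le rM$,
\[
f(y|\theta_t+x)/f_t(y)=1+s\cdot x+\tfrac12(H+ss^\top)[x,x]+O^*(r^3).
\]
The set $\{\env>M\}$ has mass $O(n^{-A})$ under all these densities. With $\psi_t=s\cdot m+\frac12\tr\{\Gamma(H+ss^\top)\}$, each summand in the definition of a tangent is therefore $O^*(r^6)$. Their sum is $O^*(r^2)$. This gives the stated tangents.

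The expansion \eqref{eq:LAN} is Le Cam's argument in martingale form (cf.\ \cite{Swe85}). Write
\[
y_t:=\sqrt{q_t/f_t}(Y_t)-1=\tfrac12\eps\psi_t(Y_t)+y_t' .
\]
Then $\sum\E_ty_t'^2\to0$, so $\sum y_t'^2\to0$ and $\sum(y_t'-\E_ty_t')\to0$ by Lenglart's inequality. We have $\E_t\psi_t=0$ and $\psi_t\prec1$, and $\eps^2\sum\E_t\psi_t^2=O_Q(1)$ by Lemma~\ref{lem:avg}. Hence $\max_t|y_t|\to0$, and both $\sum y_t^2$ and $\sum\E_ty_t^2$ equal $\frac14\eps^2\sum\E_t\psi_t^2+o_Q(1)$. Since $q_t$ integrates to one, $2\E_ty_t=-\E_ty_t^2$. Substituting into
$2\sum\log(1+y_t)=2\sum y_t-\sum y_t^2+o_Q(1)$ proves \eqref{eq:LAN}.
\end{proof}

Now consider the martingales obtained by summing $\eps$ times
\[
e,\qquad e\cdot z_t,\qquad\tfrac12B^\perp,\qquad e\cdot\omega_t,\qquad e\cdot(\bar g_2-b)
\]
over $t\le n\tau$. We have $\E_\theta ee^\top=I_k$ and $\E_\theta[eB^\perp]=0$. By Lemma~\ref{lem:avg}, the second, third and fourth martingales are asymptotically orthogonal to each other and to the remaining two. Their predictable variations are, up to $o_Q(1)$, the Riemann sums of $2\delta_1$, $2\delta_2$ and $2\delta_3$ along $\theta_t$. All jumps are $\prec\eps$.

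We apply the diffusion approximation theorem \cite[Theorem~7.4.1]{EK86}. It gives weak convergence when, before the exit from each ball, the jumps are negligible and the drift and predictable covariation are asymptotically integrals of continuous functions of the state, provided the limiting martingale problem is well posed. Here it is well posed, because $X$ is a strong solution and the other coordinates are stochastic integrals of functions of $X$.

It follows that the path of $\theta_t$, the first martingale and the terminal values of the other four converge jointly to $(X,Z,U_1,U_2,U_3,U_4)$. Here $U_4=\int_0^1(\bar g_2-b)(X_\tau)^\top\dd Z_\tau$. Given $Z$, the variables $U_1,U_2,U_3$ are independent and $U_j\sim\Nm(0,2D_j)$. With $L_j:=U_j-D_j$, Lemma~\ref{lem:tan} gives the joint limits
\begin{equation}\label{eq:limits}
\log\frac{\dd Q_n^q}{\dd Q_n}\Rightarrow
\begin{cases}
L_1+L_2&\text{for $q=q^*$ and $q=\bar q$},\\
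L_3+L_4&\text{for $q_t=f(\cdot|\vartheta_t)$},\\
L_2+L_3+L_4&\text{for $q_t=f^+(\cdot|\vartheta_t)$}.
\end{cases}
\end{equation}
The exponential of each limit has mean one. For $L_1,L_2,L_3$, condition on $Z$. For $L_4$, use Girsanov's theorem, which applies because the diffusion with drift $\bar g_2$ does not explode.

By Le Cam's first and third lemmas \cite[Lemma~6.4, Theorem~6.6]{vdV98}, each $Q_n^q$ in \eqref{eq:limits} is mutually contiguous with $Q_n$. Limits under $Q_n^q$ are obtained by weighting with the exponential of the corresponding limit in \eqref{eq:limits}.

\subsection{Proofs of the theorems}\label{app:proofs}

We use one elementary inequality. For any forecast $q$, the products $\prod_t\sqrt{q_t/p_t}(Y_t)\exp\{\frac12h^2(p_t,q_t)\}$ form a supermartingale under $P_n$, because $\int\sqrt{p_tq_t}=1-\frac12h^2(p_t,q_t)$. Thus
\begin{equation}\label{eq:super}
\E\exp\Big\{-\tfrac12\Lambda_n(q)+\tfrac12\sum_{t\le n}h^2(p_t,q_t)\Big\}\le1 .
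\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:TV}]
By Lemma~\ref{lem:tan}, the densities of $Q_n^{q^*}$ and $Q_n^{\bar q}$ with respect to $Q_n$ differ by $o_Q(1)$. They have mean one and converge in law to a variable with mean one, so they are uniformly integrable. Hence $\TV(Q_n^{q^*},Q_n^{\bar q})\to0$, and Proposition~\ref{prop:lik} completes the proof. In particular, $P_n$ and $Q_n$ are mutually contiguous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
By Theorem~\ref{thm:TV}, we may replace $P_n$ by $Q_n^{q^*}$, both as the sampling law and in the numerator of the likelihood ratio. By \eqref{eq:limits}, $\Lambda_n(q)$ then converges to $L_1+L_2-L_3-L_4$ under the limit law weighted by $\exp(L_1+L_2)$. For the widened density, $L_2$ cancels from this difference.

The weighting leaves the law of $Z$ unchanged. Given $Z$, it shifts $U_1$ and $U_2$ by $2D_1$ and $2D_2$. This yields the stated limit of $\Lambda_n$. It also shows that the path of $\theta_t$ converges to $X$ under $P_n$.

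We turn to $\KL_n$. Let $\psi_t$ be the tangent of $q$, and let $\delta$ be the sum of those $\delta_j$ that appear in the claim. Since $\Lambda_n(q^*)\to0$, \eqref{eq:super} forces $\sum h^2(p_t,q_t^*)\to0$ in probability. So $p$ has tangent $\psi^*$. By Lemma~\ref{lem:avg} and contiguity,
\begin{equation}\label{eq:hell}
2\sum_th^2(p_t,q_t)=\frac{\eps^2}{2}\sum_t\int(\psi_t^*-\psi_t)^2f_t+o_P(1)=\frac1n\sum_t\delta(\theta_t)+o_P(1).
\end{equation}
With $\ell_t:=p_t/q_t$, we have $\KL(p_t\Vert q_t)=\int q_t(\ell_t\log\ell_t-\ell_t+1)$. The integrand equals $2q_t(\sqrt{\ell_t}-1)^2(1+O(\gamma))$ where $|\ell_t-1|\le\gamma$. It is at most a constant times $q_t(\sqrt{\ell_t}-1)^2$ where $\ell_t\le3$, and at most $p_t\log\ell_t$ where $\ell_t>3$. It remains to prove two facts.

First, for fixed $\gamma>0$, the sets $A_t:=\{|\ell_t-1|>\gamma\}$ contribute $o_P(1)$ to the left side of \eqref{eq:hell}. The mass $f_t(A_t)$ is at most a constant times $h^2(p_t,q_t)+h^2(f_t,q_t)$, so $\sum_tf_t(A_t)=O_P(1)$. By the tangent expansions and Cauchy--Schwarz, the contribution is at most
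\[
o_P(1)+\eps^2\sum_t\Vert\psi_t^*-\psi_t\Vert_{L^4(f_t)}^2\,f_t(A_t)^{1/2}
\le o_P(1)+\eps^2n^{\kappa}\sqrt n\,O_P(1)=o_P(1).
\]

Second, $\sum_t\int_{\ell_t>3}p_t\log\ell_t=o_P(1)$. Let $\Omega_t$ be the event that $\theta_1,\dots,\theta_t\in C$ and $\Vert d_t\Vert\le M$. It is determined by the past observations. By Lemma~\ref{lem:stab} and contiguity, $\bigcap_t\Omega_t$ has probability close to one for large $C$ and $n$.

Split $p_t=p_t^0+p_t^1$ according to whether $\Vert u_t\Vert\le M$ or not. On $\Omega_t$ and where $\env(y)\le M$, we have $p_t^0\le2q_t$. There, $\ell_t>3$ implies $p_t\le3p_t^1$. By the proof of Lemma~\ref{lem:stab},
\[
P(\Omega_t,\ \ell_t(Y_t)>3)\le3P(\Omega_t,\ \Vert u_t\Vert>M)+P(\Omega_t,\ \env(Y_t)>M)=O(n^{-A})
\]
for every $A$, uniformly in $t$.

Next write $\log\ell_t(Y_t)$ as the sum of $\log\{p_t(Y_t)/f(Y_t|\lambda_t)\}$ and $\log\{f(Y_t|\lambda_t)/q_t(Y_t)\}$. The exponential of the first term has mean one. On $\Omega_t$, $q_t$ is at least half the infimum of $f(\cdot|\theta)$ over the unit neighbourhood of $C$, so Assumption~\ref{ass:tail} controls the second term. Hence $\E[(\log\ell_t(Y_t))_+^2;\Omega_t]$ grows at most polynomially, and Cauchy--Schwarz proves the second fact.

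Letting $\gamma\downarrow0$ gives $\KL_n(q)=n^{-1}\sum_t\delta(\theta_t)+o_P(1)$, which converges to $\int_0^1\delta(X_\tau)\,\dd\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If (a) holds, then $Q_n^q$ and $P_n$ are both mutually contiguous with $Q_n$, which gives (c). Statement (c) implies (b) by Le Cam's first lemma. It remains to prove the lower bound when (a) fails.

Work under $Q$ and put $x_t:=(\vartheta_t-\theta_t)/r$. For $t<\sigma$ and $\Vert x_t\Vert\le1$,
\[
x_{t+1}-x_t=r(g_0-e)+\eps\{(\partial_\theta g_0)x_t+g_1\}+O(r^3),
\]
with a remainder of this order in every conditional $L^p$ norm. Let $F\ge0$ be smooth and supported in the unit ball. Then $\E_t[F(x_{t+1})-F(x_t)]$ equals
\[
r\,\nabla F\cdot\bar g_0+\eps\Big\{\nabla F\cdot\big(\E_\theta[\partial_\theta g_0]x_t+\bar g_1\big)+\tfrac12\E_\theta\nabla^2F[g_0-e,g_0-e]\Big\}+O(r^3).
\]
One of three cases occurs.
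\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\bar g_0(\theta^\circ)\ne0$ for some $\theta^\circ$. Take $a=r$ and $\nabla F(0)=\bar g_0(\theta^\circ)$.
\item $\bar g_0\equiv0$, but $\E_{\theta^\circ}\Vert g_0-e\Vert^2>0$ for some $\theta^\circ$. Take $a=\eps$ and $F(x)=\Vert x\Vert^2$ near zero.
\item $g_0=e$, but $\bar g_1(\theta^\circ)\ne0$ for some $\theta^\circ$. Take $a=\eps$ and $\nabla F(0)=\bar g_1(\theta^\circ)$.
\end{enumerate}
In each case the conditional mean is $a\{G(x_t,\theta_t)+O(r)\}$, where $G$ is continuous and $G(0,\theta^\circ)>0$. Choose $c_0\in(0,1)$, $c_1>0$ and a smooth bump $0\le\varphi\le1$ with $\varphi(\theta^\circ)=1$, such that $G\ge c_1$ whenever $\Vert x\Vert\le c_0$ and $\theta$ is in the support of $\varphi$.

Consider the increments of $\varphi(\theta_t)F(x_t)$. When $\Vert x_t\Vert>1$ they are nonnegative. Their sum over the times with $\Vert x_t\Vert\le1$ is therefore at most $\sup F$. At those times they are $O(r)$ in conditional $L^2$, and their conditional mean is $a\{\varphi(\theta_t)G(x_t,\theta_t)+O(r)\}$. The martingale part of the sum is $O_Q(r\sqrt n)=o_Q(an)$, so
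\[
\sum_{t:\Vert x_t\Vert\le1}\varphi(\theta_t)G(x_t,\theta_t)\le o_Q(n).
\]
Since $G$ is bounded on the relevant compact set, there is a $c_2>0$ with
\begin{equation}\label{eq:count}
\sum_t\varphi(\theta_t)\one\{\Vert x_t\Vert>c_0\}\ge c_2\sum_t\varphi(\theta_t)-o_Q(n).
\end{equation}
By contiguity, \eqref{eq:count} also holds under $P_n$.

For $\theta$ in the support of $\varphi$, we have $h(f(\cdot|\theta),f(\cdot|\vartheta))\ge c_3\min(\Vert\vartheta-\theta\Vert,1)$. For nearby points, apply Cauchy--Schwarz to
$\E_\vartheta s(Y,\theta)-\E_\theta s(Y,\theta)=\I(\vartheta-\theta)+O(\Vert\vartheta-\theta\Vert^2)$.
For other points, use Assumption~\ref{ass:main}(ii). Each time counted in \eqref{eq:count} thus has $h^2(f_t,q_t)\ge c_3^2c_0^2\,\eps$.

Theorem~\ref{thm:price} and \eqref{eq:super}, applied to the filter \eqref{eq:SD}, give $\sum_th^2(p_t,f_t)=O_P(1)$. Applying \eqref{eq:super} to $q$ and using the triangle inequality, we obtain
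\[
\Lambda_n(q)\ge\sum_th^2(p_t,q_t)-O_P(1)\ge\tfrac12\sum_th^2(f_t,q_t)-O_P(1)
\ge c_4\sqrt n\,\Big\{\frac1n\sum_t\varphi(\theta_t)-o_P(1)\Big\}.
\]
The average converges in law to $\int_0^1\varphi(X_\tau)\,\dd\tau$. This is positive with positive probability, because the law of $X$ is equivalent to that of Brownian motion started at $\theta_1$. This proves the bound in probability. The bound in expectation follows, since the negative part of $\Lambda_n(q)$ has mean at most one.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:all} and~\ref{cor:floor}]
The sum in Corollary~\ref{cor:all} is the loss of \eqref{eq:SD} minus $\Lambda_n(q)$. The first term is tight, and $P_n(\Lambda_n(q)<-x)\le\exp(-x)$ for all $q$ by Markov's inequality.

In Corollary~\ref{cor:floor}, $D_1$ and $D_2$ do not depend on the rule, while $D_3,D_4\ge0$ vanish for \eqref{eq:SD}. Finally, $\TV(P_n,Q_n^q)=\E(1-\exp(-\Lambda_n))_+$. For $\Lambda\sim\Nm(D,2D)$ this expectation equals $1-2\Phi(-\sqrt{D/2})$.
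\end{proof}

\section{Details for the examples}\label{app:ex}

Let $k=1$ and $\sigma_\eta=1$, and write $m_1:=\E_\theta[Hs]$ and $m_2:=\E_\theta[s^3]$. The Bartlett identities give $\I'=2m_1+m_2$ and $\bar T=-3m_1-m_2$. Hence
\[
R'=\frac{2m_1+m_2}{2R},\qquad W=\frac{3m_1+m_2}{3R}-\frac{\I}{3}\,\E\eta_1^3,\qquad H+\I=H^\perp+\frac{m_1}{R}\,e .
\]
It follows that $N=H^\perp+\I\chi e$, and also $B^\perp=K(H+s^2)^\perp$. This proves \eqref{eq:scalar} for $\sigma_\eta=1$. Rescaling the state multiplies $\I$ by $\sigma_\eta^2$ and leaves $\gamma_e$, $\gamma_m$ and $\chi$ unchanged.

In the four exponential families of Table~\ref{tab:ex}, $H^\perp=0$, and $(H+s^2)^\perp$ is the monic orthogonal polynomial of degree two in $s$. Its variance is $2$ for the Gaussian level, $2m^2$ for the Poisson model and $2\alpha(\alpha+1)$ for the gamma model. The pairs $(m_1,m_2)$ are $(0,0)$, $(0,m)$ and $(-\alpha,2\alpha)$, respectively. Gaussian volatility is the gamma case with $\alpha=1/2$.

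For the Cauchy level, write $Y-\theta=\tan(\phi/2)$ with $\phi$ uniform on $(-\pi,\pi)$. Then
\[
s=\sin\phi,\qquad H=-\tfrac12-\cos\phi-\tfrac12\cos2\phi,\qquad H+s^2=-\cos\phi-\cos2\phi ,
\]
which gives the entries in the table.

\end{document}
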